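\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\textbf{Photon Emission Near Myers-Perry Black Holes:\\ All Orders in $1/D$ and Resummation to Four Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the radial integrals of null geodesics in the Schwarzschild and singly-spinning Myers-Perry spacetimes to all orders in $1/D$, with a bound on the remainder. The spin is arbitrary and the photon need not be equatorial. The coefficients are polylogarithms, and the series is divergent but Borel summable. In an explicit range of parameters we rearrange it into a series that converges to the exact integrals in every $D\geq4$, including Kerr of any spin. A second expansion, uniform across the critical curve, covers the photons that graze the photon shell. These make up almost all of the escaping rays at large $D$.
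\end{abstract}

\section{Introduction}

The images taken by the Event Horizon Telescope \cite{EHT} are formed by light that has travelled from the vicinity of a horizon to a distant observer. Their interpretation rests on a few radial integrals, which determine the travel time and the angles swept by each photon. It is therefore useful to have approximation schemes for these integrals whose errors are under control.

For extremal Kerr black holes, Porfyriadis, Shi and Strominger evaluated the integrals by matched asymptotic expansions \cite{PSS}. That calculation was later carried to third subleading order in the deviation from extremality \cite{LGC}. Exact solutions in terms of elliptic functions are available in four \cite{GL} and five \cite{SY} dimensions. In general dimension, the weak and strong deflection limits of the static black hole are known \cite{TKNA}. Its radial action for complete scattering orbits has recently been resummed into Fox-Wright functions \cite{BDF,BD}. Those formulas do not describe rotation, or emission from a finite radius.

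The inverse dimension provides a small parameter at any spin, because gravity is then confined to a thin layer around the horizon \cite{EST,EH}. Guo, Li and Chen \cite{GLC} used this to find the radial integrals of the singly-spinning Myers-Perry black hole at leading order in $1/D$. Off the equatorial plane they altered the far-region potential, and they considered only photons whose flat-space turning point lies inside the horizon. They asked whether higher orders could lead to a perturbative treatment of four-dimensional black holes. To our knowledge no higher order has been computed, and the summability of the expansion has not been studied.

This paper answers that question. We obtain every coefficient of the expansion, Eqs.~\eqref{cI}, \eqref{cphi} and \eqref{ct}, with the error bound \eqref{bound} and no alteration of the potential. We determine the large-order growth \eqref{growth} and prove Borel summability. For the photons considered in \cite{GLC} and spins below the emission radius, the same coefficients give the series \eqref{factorial}, which converges to the exact answer down to $D=4$. Finally, Eq.~\eqref{uniform} gives an expansion to all orders for the near-critical photons that \cite{GLC} excludes.

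The general tools are classical. We separate a boundary-layer term as in \cite{VBK}, and we use the Nevanlinna-Sokal theorem \cite{Sokal}, factorial series \cite{Norlund,Weniger} and singularity analysis \cite{FO}. The change of variable near the critical curve follows the idea of Chester, Friedman and Ursell \cite{CFU}. The step particular to this problem is the choice of complex paths in section~\ref{paths}.

Section~\ref{Sch} explains the method for the Schwarzschild black hole, and section~\ref{MP} adds rotation. The series is resummed in section~\ref{resum}. Section~\ref{critical} treats near-critical photons, and section~\ref{summary} is a summary. Two estimates are proved in the appendices.

\section{Schwarzschild black hole}\label{Sch}

\subsection{Geodesic motion}

Throughout the paper we write
\begin{equation}
n=D-3,\qquad y=(r_0/r)^n .
\end{equation}
The static metric is $ds^2=-(1-y)dt^2+dr^2/(1-y)+r^2d\Omega_{D-2}^2$. A photon with impact parameter $\lambda>0$, travelling outward from $r_e$ to $r_f$, sweeps the angle $\lambda I$, where
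\begin{equation}
I=\int_{r_e}^{r_f}\frac{dr}{\sqrt{\mR}},\qquad \mR=\mR_0+\lambda^2r^2y,\qquad \mR_0=r^2(r^2-\lambda^2).
\end{equation}
Photons from the horizon escape when
\begin{equation}
\lambda<\lambda_c=r_0\Big(\frac{n+2}{2}\Big)^{1/n}\sqrt{\frac{n+2}{n}} .
\end{equation}
Although $\lambda_c\to r_0$, the distinction between the two matters. The impact parameters of these rays fill a ball of dimension $D-2$, and the range $\lambda<r_0$ treated in \cite{GLC} is a fraction $(r_0/\lambda_c)^{D-2}\simeq2/(en)$ of it. We assume $\lambda<r_e$ for now and return to the other rays in section~\ref{critical}.

\subsection{The radial motion}

Every integrand in this paper has the form $f(r,y)$, and depends on $D$ only through $y$. Regarding $r$ and $y$ as independent, we define
\begin{equation}\label{T}
\begin{gathered}
f_0(r)=f(r,0),\qquad F(r,y)=r\,[f(r,y)-f_0(r)],\\
T(n;r,y)=\int_0^\infty F(re^s,ye^{-ns})\,ds .
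\end{gathered}
\end{equation}
If $y_e$ and $y_f$ are the values of $y$ at the endpoints, we have the exact relation
\begin{equation}\label{split}
\int_{r_e}^{r_f}f\,dr=\int_{r_e}^{r_f}f_0\,dr+T(n;r_e,y_e)-T(n;r_f,y_f).
\end{equation}
The first term is a flat-space integral, so only $T$ needs to be expanded and no matching is required. Setting $s=u/n$ and expanding $F$ in its first argument gives
\begin{equation}\label{cm}
T\sim\sum_{m\geq0}\frac{c_m}{n^{m+1}},\qquad
c_m=\int_0^\infty\frac{u^m}{m!}(r\partial_r)^mF(r,ye^{-u})\,du=(r\partial_r)^mJ^{m+1}F .
\end{equation}
Here $JF=\int_0^yF(r,y')\,dy'/y'$, and $\partial_r$ acts at fixed $y$. The last equality is Cauchy's formula for repeated integration. The remainder is bounded in appendix~\ref{appA}.

To perform the integrations, let $\sigma=\sqrt{\mR/\mR_0}\geq1$. At fixed $r$ the quantity $\sigma^2-1$ is proportional to $y$, so
\begin{equation}\label{dy}
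\frac{dy}{y}=\frac{d\sigma}{\sigma-1}+\frac{d\sigma}{\sigma+1}.
\end{equation}
We set $L_0=1/\sigma-1$ and $L_m=J^mL_0$. These are polylogarithms of weight $m$ in $\sigma$, beginning with
\begin{equation}\label{L}
L_1=-2\log\frac{1+\sigma}{2},\qquad L_2=2\Li\Big(\frac{1-\sigma}{2}\Big)-\log^2\frac{1+\sigma}{2}.
\end{equation}
For the integral $I$ we have $F=L_0/\sqrt{r^2-\lambda^2}$, and hence $c_m=(r\partial_r)^m\big[L_{m+1}/\sqrt{r^2-\lambda^2}\big]$. When $r_f>r_0$ is fixed, $y_f$ is exponentially small, and we find
\begin{equation}\label{ISch}
I=\frac1\lambda\Big[\arccos\frac\lambda r\Big]_{r_e}^{r_f}
+\frac{L_1}{n\sqrt{r_e^2-\lambda^2}}-\frac{r_e^2\,(L_2+2L_1)}{n^2(r_e^2-\lambda^2)^{3/2}}+O(n^{-3}),
\end{equation}
with the $L_m$ evaluated at the emitter.

As a check, put $r_0=1$, $r_e=\mathsf R^{1/n}$, $\eta^2=1-\lambda^2$ and $\mR_e=\eta^2+\lambda^2/\mathsf R$. The term of order $1/n$ in \eqref{ISch} becomes
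\[
-\frac{1}{n\eta}\log\frac{\lambda^2+2\eta\mathsf R(\eta+\sqrt{\mR_e})}{4\eta^2},
\]
which is the result of \cite{GLC}. The travel time is the case $a=0$ of section~\ref{phit}.

\section{Singly-spinning Myers-Perry black hole}\label{MP}

The metric with one rotation parameter $a\geq0$ is \cite{MyersPerry}
\begin{equation}
\begin{split}
ds^2={}&-\frac\Delta\Sigma(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2\\
&+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2+r^2\cos^2\theta\,d\Omega^2_{D-4},
\end{split}
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-r^2y$. For $D=4$ it is the Kerr metric with $r_0=2M$.

We normalize the photon energy to one and write $\lambda=p_\phi$. We also allow an angular momentum $j$ on $S^{D-4}$, where the photon moves through an angle $\psi$ along a great circle. The photons of \cite{GLC}, and all photons in $D=4$, have $j=0$. The Hamilton-Jacobi equation separates as in \cite{Carter}, with the constant
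\begin{equation}\label{K}
K=p_\theta^2+\Big(\frac{\lambda}{\sin\theta}-a\sin\theta\Big)^2+\frac{j^2}{\cos^2\theta}\equiv q^2+(\lambda-a)^2 .
\end{equation}
We denote $p_\theta^2$ by $\Theta(\theta)$. The radial potential is $\mR=\Delta^2p_r^2=P^2-\Delta Q$, that is,
\begin{equation}
\begin{gathered}
\mR=\mR_0+r^2Qy,\qquad \mR_0=P^2-(r^2+a^2)Q,\\
P=r^2+a^2-a\lambda,\qquad Q=K+\frac{a^2j^2}{r^2}.
\end{gathered}
\end{equation}
The geodesic equations take the form
\begin{equation}
\begin{aligned}
I&=\int\frac{d\theta}{\sqrt\Theta},& \psi_f-\psi_e&=I^\psi+\int\frac{j\,d\theta}{\cos^2\theta\sqrt\Theta},\\
\phi_f-\phi_e&=I^\phi+\int\frac{\lambda\cot^2\theta\,d\theta}{\sqrt\Theta},\qquad& t_f-t_e&=I^t+\int\frac{a^2\cos^2\theta\,d\theta}{\sqrt\Theta},
\end{aligned}
\end{equation}
where the four radial integrals have the integrands
\begin{equation}\label{f}
\begin{aligned}
f&=\frac1{\sqrt\mR},& f^\psi&=\frac{a^2j}{r^2\sqrt\mR},\\
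f^\phi&=\frac{aP/\Delta+\lambda-a}{\sqrt\mR},\qquad& f^t&=\frac{(r^2+a^2)P/\Delta+a(\lambda-a)}{\sqrt\mR}.
\end{aligned}
\end{equation}
The angular integrals are standard elliptic integrals that do not involve $D$.

We need one property of the flat potential. With $z=r^2$,
\begin{equation}
\frac{\mR_0}{z+a^2}=z+a^2-2a\lambda+\frac{a^2\lambda^2}{z+a^2}-K-\frac{a^2j^2}{z}.
\end{equation}
At any positive zero of this function, $|a\lambda|<z+a^2$. This is obvious if $|\lambda|\leq a$. If $|\lambda|>a$, then \eqref{K} gives $K\geq(\lambda-a)^2$, so the function is at most $z[1-\lambda^2/(z+a^2)]$, which forces $\lambda^2\leq z+a^2$.

It follows that $P$, $Q$ and the slope of the function are positive at such a zero. Thus $\mR_0$ has at most one positive zero $r_\flat$, and we put $r_\flat=0$ if there is none. Until section~\ref{critical} we assume
\begin{equation}\label{domain}
r>r_\flat,\qquad y\geq0,\qquad \Delta(r,y)>0 .
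\end{equation}
In this region $P^2\geq\mR_0>0$, so $P>0$. For $j=0$ the first condition reads
\begin{equation}\label{window}
\frac{\lambda^2}{r^2+a^2}+\frac{q^2}{r^2}<1,
\end{equation}
which at $r=r_0$ is the condition imposed in \cite{GLC}.

\subsection{The $r$-$\theta$ motion}

The flat term in \eqref{split} is $\int dz/(2\sqrt{z\mR_0})$. Since $z\mR_0$ is a cubic in $z$, this is an elliptic integral of the first kind, and we keep it exactly. In \cite{GLC} the term $-a^2q^2$ in $\mR_0$ was replaced by $-a^2q^2r^2/r_0^2$ in order to carry out the matching. For $aq\neq0$ this causes an error that persists as $D\to\infty$.

Equation \eqref{dy} still holds, and now $F=rL_0/\sqrt{\mR_0}$. The coefficients for $I$ and $I^\psi$ are therefore
\begin{equation}\label{cI}
c_m=(r\partial_r)^m\,\frac{rL_{m+1}}{\sqrt{\mR_0}},\qquad
c^\psi_m=(r\partial_r)^m\,\frac{a^2jL_{m+1}}{r\sqrt{\mR_0}} .
\end{equation}
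The derivatives are evaluated with $r\partial_rL_{m+1}=L_m\,r\partial_r\log(r^2Q/\mR_0)$. For instance,
\begin{equation}
c_1=\frac{r}{\sqrt{\mR_0}}\left[\Big(1-\frac{r\partial_r\mR_0}{2\mR_0}\Big)L_2+\Big(2+\frac{r\partial_rQ}{Q}-\frac{r\partial_r\mR_0}{\mR_0}\Big)L_1\right].
\end{equation}

\subsection{The $r$-$\phi$ and $r$-$t$ motion}\label{phit}

Let $p=P/\sqrt{\mR_0}$, which does not depend on $y$. Then $(r^2+a^2)Q=\mR_0(p^2-1)$ and $\Delta Q=\mR_0(p^2-\sigma^2)$. Substituting in \eqref{f} gives
\begin{equation}
f^t=\frac{r^2}{\sigma\sqrt{\mR_0}}+H_0,\qquad
f^\phi=\frac{1}{r^2+a^2}\Big(\frac{\lambda r^2}{\sigma\sqrt{\mR_0}}+aH_0\Big),\qquad
H_0=\frac{p(\sigma^2-1)}{\sigma(p^2-\sigma^2)} .
\end{equation}
The flat terms are again elliptic integrals. By \eqref{dy}, the functions $H_m=J^mH_0$ are iterated integrals of $d\sigma/(\sigma\pm1)$ and $d\sigma/(\sigma\pm p)$, so they are multiple polylogarithms of weight $m$. The first two are
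\begin{align}
H_1&=\log\frac{(p+\sigma)(p-1)}{(p-\sigma)(p+1)},\\
H_2&=\Big[\Li\Big(\frac{\sigma'-1}{p-1}\Big)-\Li\Big(\frac{1-\sigma'}{p+1}\Big)+\Li\Big(\frac{\sigma'+1}{p+1}\Big)-\Li\Big(\frac{\sigma'+1}{1-p}\Big)\nonumber\\
&\qquad+2\log\frac{p-1}{p+1}\,\log(1+\sigma')\Big]_{\sigma'=1}^{\sigma'=\sigma},
\end{align}
as differentiation confirms. When $Q\equiv0$ one has instead $H_m=\operatorname{Li}_m(h)$, where $h=r^2y/(r^2+a^2)$.

The travel time needs one adjustment, since it contains a logarithmically divergent Shapiro delay in $D=4$. For this integral we take
\begin{equation}
f_0^t=\frac{r^2}{\sqrt{\mR_0}}+y
\end{equation}
in \eqref{T} and \eqref{split}. The extra term integrates elementarily. The coefficients are then
\begin{align}
c_m^\phi&=(r\partial_r)^m\left[\frac{r}{r^2+a^2}\Big(\frac{\lambda r^2L_{m+1}}{\sqrt{\mR_0}}+aH_{m+1}\Big)\right],\label{cphi}\\
c_m^t&=(r\partial_r)^m\left[r\Big(\frac{r^2L_{m+1}}{\sqrt{\mR_0}}+H_{m+1}-y\Big)\right].\label{ct}
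\end{align}

Combining these formulas with appendix~\ref{appA}, we arrive at our first result. \emph{For any spin and any photon, under the conditions \eqref{domain}, there are positive constants $C,\rho,n_2$ such that each of the four integrals obeys}
\begin{equation}\label{bound}
\Big|T-\sum_{m<N}\frac{c_m}{n^{m+1}}\Big|\leq\frac{C\,y\,N!}{\rho^Nn^{N+1}}\qquad\text{\emph{for all} }N\geq0,\ n>n_2 .
\end{equation}
The constants are uniform on compact subsets of \eqref{domain}. We may therefore let $r_e=r_0y_e^{-1/n}$ approach $r_0$ at fixed $y_e$, which is the limit taken in \cite{GLC}. Truncating at $N\simeq\rho n$ leaves an error that is exponentially small in $D$.

\section{From large dimension to four dimensions}\label{resum}

We now ask what the series says about a fixed dimension. The data $r,y,a,\lambda,K,j$ are given their values in that dimension, and $n$ is varied in $T(n;r,y)$.

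\subsection{Large orders}

Let $B(\zeta)=\sum_mc_m\zeta^m/m!$ be the Borel transform. Expanding in $y$, we write
\begin{equation}
F=\sum_{l=1}^{k-1}F_l(r)\,y^l+F^{[k]},\qquad F^{[k]}=O(y^k),
\end{equation}
and we attach the label $[k]$ to all quantities built from $F^{[k]}$. In particular $T^{[1]}=T$. From \eqref{cm},
\begin{equation}\label{B}
B(\zeta)=\sum_{l=1}^{k-1}\frac{y^l}{l}F_l(re^{\zeta/l})+B^{[k]}(\zeta).
\end{equation}
Appendix~\ref{appA} provides a single $\rho>0$ with the following property. For each $k$ and each $n_1>1/2$ there are $C$ and $n_2$ such that $T^{[k]}$ is holomorphic for $\re n>n_1$, $|n|>n_2$, and satisfies there
\begin{equation}\label{gevrey}
\Big|nT^{[k]}-\sum_{m<N}\frac{c_m^{[k]}}{n^m}\Big|\leq\frac{Cy^kN!}{(k\rho|n|)^N},\qquad
|c_m^{[k]}|\leq\frac{Cy^km!}{(k\rho)^m}.
\end{equation}
Thus $B^{[k]}$ is holomorphic for $|\zeta|<k\rho$.

Consider the integral $I$, for which $F_l=\binom{-1/2}{l}r(r^2Q)^l\mR_0^{-l-1/2}$. Suppose that $y>0$, $Q\not\equiv0$ and $\mR_0\not\equiv r^4$. Let $d$ be the smallest $|s|$ for which $\mR_0(re^s)=0$.

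Taking $k\rho>2d$ in \eqref{B} shows that $B(\zeta)-yF_1(re^\zeta)$ is holomorphic for $|\zeta|<2d$. On the other hand, $F_1(re^\zeta)$ is holomorphic for $|\zeta|<d$ and unbounded near a point of the boundary circle, because the zeros of $Q$ are simple. Consequently
\begin{equation}\label{growth}
\limsup_{m\to\infty}|c_m/m!|^{1/m}=1/d ,
\end{equation}
and the $1/D$ series diverges in every dimension. For the static black hole, $d=\log(r/\lambda)$.

The series can nevertheless be summed. We use the Nevanlinna-Sokal theorem \cite{Sokal} in the following form. Suppose that $T$ is holomorphic in a half-plane $\re n>n_1>0$, where $|nT-\sum_{m<N}c_mn^{-m}|\leq CN!/(\rho|n|)^N$ for all $N$. Then $B$ extends holomorphically to all points within distance $\rho$ of the positive axis. It is $O(e^{n_1|\zeta|})$ within any smaller distance, and
\begin{equation}\label{laplace}
T=\int_0^\infty e^{-n\zeta}B(\zeta)\,d\zeta,\qquad\re n>n_1 .
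\end{equation}
By \eqref{gevrey}, this applies to all four integrals on a half-plane lying to the right of $n_2$. Hence \eqref{laplace} holds for every spin once $D$ is large enough. To reach $D=4$ we must exclude singularities at moderate complex $n$.

\subsection{Continuation in the dimension}\label{paths}

For the rest of this section we assume
\begin{equation}\label{cond}
j=0,\qquad r>\bar r\equiv\max(a,r_\flat).
\end{equation}
We will show that $T$ is holomorphic in the half-plane
\begin{equation}\label{nstar}
\re n>n_*=\max\Big(\frac12,\ \frac{2a^2}{r^2+a^2}\Big).
\end{equation}
The essential point is that $n_*<1$. The identity
\begin{equation}\label{parts}
\frac{P}{\Delta\sqrt\mR}=\frac1\Delta+\frac{Q}{\sqrt\mR\,(P+\sqrt\mR)}
\end{equation}
separates $F$ into a \emph{horizon part}, which comes from $1/\Delta$, and a \emph{photon part}. We continue the two parts along different paths. Below, $r'=re^s$, $y'=ye^{-ns}$ and $z=r'^2$.

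Both paths are constructed in the same way. Let $\Lambda(s)$ be holomorphic on $\re s\geq0$ and real on the real axis, with $\Lambda(0)=0$. Suppose that $\Lambda'$ is bounded and $\re\Lambda'\geq-\nu$. For $\re n>\nu$ we solve
\begin{equation}\label{flow}
\frac{ds}{du}=\frac{1}{n+\Lambda'(s)},\qquad s(0)=0 .
\end{equation}
The right side is bounded and has positive real part. The solution therefore exists for all $u\geq0$, remains in $\re s\geq0$, and is holomorphic in $n$. It satisfies $ns+\Lambda(s)=u$, and for real $n$ it traces out the positive axis. So $\int_0^\infty F\,(ds/du)\,du$ continues $T$, provided that $F$ is regular on the path and decays exponentially in $u$, locally uniformly in $n$.

\paragraph{The photon part.} Write $\mR_0=(z-z_1)(z-z_2)$. The roots are real and lie in $[-a^2,r^2)$. For $a=0$ they are $0$ and $K$. For $a>0$, at any off-axis point of the trajectory we have
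\begin{equation}
\mR_0\big|_{z=-a^2\cos^2\theta}=-a^2\sin^2\theta\,\Theta\leq0,\qquad \mR_0\big|_{z=-a^2}=a^2\lambda^2\geq0,
\end{equation}
which together with $r>r_\flat$ proves the claim. On the axis, $\mR_0=(z+a^2)^2$.

Hence $|z_i|<r^2\leq|z|$ by \eqref{cond}, and $\sqrt{\mR_0}=z\sqrt{1-z_1/z}\sqrt{1-z_2/z}$ is single valued. We choose
\begin{equation}
\Lambda=\log\frac{\mR_0(r')}{\mR_0(r)}-2s,\qquad \Lambda'=\frac{z+z_1}{z-z_1}+\frac{z+z_2}{z-z_2}.
\end{equation}
Both fractions have positive real part, so we can take $\nu=0$. Along the path,
\begin{equation}
\sigma^2=1+\frac{zKy'}{\mR_0(r')}=1+\frac{r^2Ky}{\mR_0(r)}\,e^{-u}
\end{equation}
is real and at least one. In particular $\sqrt\mR=\sigma\sqrt{\mR_0}$ never vanishes.

It remains to check the factor $P+\sigma\sqrt{\mR_0}$, which occurs only if $K>0$. At a zero of this factor, $w=z+a^2$ satisfies
\begin{equation}
(\sigma^2-1)(w-w_1)(w-w_2)=Kw,\qquad w_i=z_i+a^2\geq0 .
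\end{equation}
For $\sigma\geq1$ all solutions $w$ are real and nonnegative, so $z\geq-a^2$. Since $|z|\geq r^2>a^2$, this forces $z\geq r^2$. But there both $P$ and $\sqrt{\mR_0}$ are positive, so no zero exists.

By compactness, including the point $z=\infty$, the ratio $|P+\sigma\sqrt{\mR_0}|/|z|$ has a positive lower bound. The photon part of $F$ vanishes at $\sigma=1$, and so it is $O(e^{-u}/r')$. Its integral is holomorphic for $\re n>0$.

\paragraph{The horizon part.} Here we choose
\begin{equation}
\Lambda=\log\frac{1+a^2/z}{1+a^2/r^2},\qquad \re\Lambda'=-2\re\frac{a^2}{z+a^2}\geq-\frac{2a^2}{r^2+a^2}.
\end{equation}
Along this path $\Delta=(z+a^2)(1-he^{-u})$, where $h=r^2y/(r^2+a^2)<1$. Thus $\Delta$ does not vanish. The horizon parts of $F^\phi$ and $F^t$ are respectively
\begin{equation}
\frac{ar'}{z+a^2}\,\frac{he^{-u}}{1-he^{-u}},\qquad \frac{r'h^2e^{-2u}}{1-he^{-u}}-\frac{a^2he^{-u}}{r'} .
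\end{equation}
Because $\Lambda$ is bounded and $s=(u-\Lambda)/n$, we have $|r'|\leq Ce^{u/\re n}$. Both expressions therefore decay exponentially when $\re n>1/2$. This completes the proof of \eqref{nstar}.

\subsection{A convergent series}

Fix $n_1$ with $n_*<n_1<1$. At large $r$ we have $F_1=O(1/r)$ and $F_l=O(r)$, as shown in appendix~\ref{appA}. Each integral $\int_0^\infty F_l(re^s)e^{-lns}ds$ is then holomorphic for $\re n>1/2$. It follows that every $T^{[k]}$ is holomorphic in \eqref{nstar}, and hence bounded on the compact set $\re n\geq n_1$, $|n|\leq n_2$.

On that set the first estimate in \eqref{gevrey} follows from the second, with a larger $C$. Indeed, $m!\,(N-m)!\leq N!$ gives $\sum_{m\leq N}m!/X^m\leq e^XN!/X^N$, and $X=k\rho|n|$ is bounded. The Nevanlinna-Sokal theorem thus applies to every $T^{[k]}$ on the whole half-plane $\re n>n_1$. In particular, \eqref{laplace} holds for all $D\geq4$.

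The functions $F_l(r')$ are regular for $|r'|>\bar r$. Put $d_0=\log(r/\bar r)$ and take $k$ large in \eqref{B}. We see that $B$ is holomorphic for $\re\zeta>-d_0$, and is $O(e^{n_1\re\zeta})$ on every closed horizontal half-strip in that region. Choose $\kappa>(\log2)/d_0$, let $\chi=1-e^{-\kappa\zeta}$, and expand
\begin{equation}
B=\sum_{m\geq0}\frac{b_m}{m!\,\kappa^m}\,\chi^m,\qquad b_m=\sum_{i=0}^m\genfrac{[}{]}{0pt}{}{m}{i}\kappa^{m-i}c_i .
\end{equation}
The brackets are the unsigned Stirling numbers of the first kind, so that $b_0=c_0$, $b_1=c_1$ and $b_2=c_2+\kappa c_1$.

As a function of $\chi$, $B$ is holomorphic in a disc of radius greater than one, cut along $[1,\infty)$. In this region it is $O(|1-\chi|^{-n_1/\kappa})$. The transfer theorem of \cite{FO} states that such a function has Taylor coefficients $O(m^{n_1/\kappa-1})$. Moreover,
\begin{equation}
\int_0^\infty e^{-n\zeta}\chi^m\,d\zeta=\frac{m!\,\kappa^m}{n(n+\kappa)\cdots(n+m\kappa)}=O(m^{-n/\kappa}).
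\end{equation}
For real $n>n_1$ we may therefore integrate \eqref{laplace} term by term.

This gives our main result. \emph{Let $j=0$, let $r$ lie outside the horizon with $r>\max(a,r_\flat)$, and let $\kappa>\log2/\log(r/\bar r)$. Then, in every dimension $D\geq4$, the integrals $I$, $I^\phi$ and $I^t$ are given exactly by \eqref{split} with}
\begin{equation}\label{factorial}
\boxed{\;T=\sum_{m=0}^\infty\frac{b_m(r,y)}{(D-3)(D-3+\kappa)\cdots(D-3+m\kappa)}\;}
\end{equation}
\emph{The series converges absolutely, and its terms are $O(m^{-1-(D-3-n_1)/\kappa})$ for any $n_1>n_*$.}

The term $b_m$ involves only the first $m+1$ orders of the large $D$ expansion. Outside a Kerr horizon one always has $r>a$, even at extremality. Thus \eqref{factorial} gives the Kerr integrals at every spin, for all photons obeying \eqref{window} at emission.

A radial ray in the static geometry provides a check. There $c_m^t=r[\operatorname{Li}_{m+1}(y)-y]$, and the sum is $T=r\sum_{l\geq2}y^l/(ln-1)$. Its pole at $n=1/2$ shows that \eqref{nstar} is sharp in this case. At $n=1$ we get $T=-r_0\log(1-y)$, and \eqref{split} becomes the familiar
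\[
I^t=r_f-r_e+r_0\log\frac{r_f-r_0}{r_e-r_0}.
\]

\section{Photons near the critical curve}\label{critical}

The coefficients $c_m$ are singular at $r=r_\flat$, so a different expansion is needed when $r_\flat$ is close to the horizon. We again allow any $j$ and any bounded $a$. Set $r_0=1$ and $x=\log r$, and write
\begin{equation}
\mR=r^2Q\,U,\qquad U=W(x)+e^{-nx},\qquad W=\frac{\mR_0}{r^2Q}.
\end{equation}
In this section primes denote $x$ derivatives.

We showed in section~\ref{MP} that $P$, $Q$ and $W'$ are positive at $r_\flat$. The same argument bounds the constants of motion in terms of $r_\flat$. By compactness there is an $x_0>0$ such that, for all photons with $|\log r_\flat|\leq x_0$, these three functions have positive lower bounds on $|x|\leq2x_0$. We consider these photons. Those with smaller $r_\flat$ are covered by \eqref{bound}, and escaping photons with larger $r_\flat$ never approach the horizon.

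For large $n$ the function $e^{nx}W'$ is increasing on this interval, so $U$ has a single minimum $x_c$ there. We define
\begin{equation}
\omega=W'(x_c),\qquad \delta=\frac{n\,U(x_c)}{\omega},
\end{equation}
so that $x_c=n^{-1}\log(n/\omega)$. Photons from the horizon escape precisely when $\delta>0$, and $\delta=0$ is the critical curve. In terms of $\xi=n(x-x_c)$ and $\epsilon=1/n$,
\begin{equation}
U=\frac\omega n\big[\delta+\mE(\xi)+\epsilon\,\xi^2\beta(\epsilon\xi)\big],\qquad \mE(\xi)=\xi-1+e^{-\xi},
\end{equation}
where $\beta(s)=[W(x_c+s)-W(x_c)-\omega s]/(\omega s^2)$ is holomorphic and bounded in a fixed disc.

Expanding $U^{-1/2}$ directly would be singular at turning points. Instead we introduce a coordinate $\tau$, of the same sign as $\xi$, by
\begin{equation}\label{tau}
\mE(\tau)=\mE(\xi)+\epsilon\,\xi^2\beta(\epsilon\xi).
\end{equation}
Then $U=(\omega/n)[\delta+\mE(\tau)]$ exactly. Fix $A\geq2$ and let $\tau_m=A\log n$. Appendix~\ref{appB} shows that for $|\tau|\leq\tau_m$ the solution
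\begin{equation}\label{xi}
\xi(\tau,\epsilon)=\tau-\epsilon\,\frac{\beta(0)\,\tau^2}{1-e^{-\tau}}+\cdots
\end{equation}
is holomorphic in the disc $|\epsilon|\leq c/\tau_m^2$ for some $c>0$, with $\xi-\tau$ and $\partial_\tau\xi$ uniformly bounded. Its coefficients are elementary functions, found recursively from \eqref{tau}. The horizon is at $\tau=-\log n+O(1)$, which lies inside this range.

The horizon part in \eqref{parts} is the same for all photons. It is the case $K=j=0$, $\lambda=a$ of section~\ref{MP}. The photon parts are linear combinations, with constant coefficients, of the integrals $\int g\,dr/\sqrt\mR$ with
\begin{equation}
g=1,\qquad\frac1{r^2},\qquad\frac{Q}{P+r\sqrt{QU}},\qquad\frac{(r^2+a^2)Q}{P+r\sqrt{QU}} .
\end{equation}
Writing $G(x,U)=g/\sqrt Q$, we have on any segment within $|\tau|\leq\tau_m$
\begin{equation}\label{uniform}
\int\frac{g\,dr}{\sqrt\mR}=\frac1{\sqrt{n\omega}}\int\frac{G(x_c+\epsilon\xi,U)\,\partial_\tau\xi}{\sqrt{\delta+\tau-1+e^{-\tau}}}\,d\tau .
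\end{equation}

We now expand the numerator in $\epsilon$, holding $x_c$, $\beta$, $\tau$ and $U$ fixed. Since $P$ and $Q$ are positive, $G(x,U)/G(x_c,U)$ is holomorphic and bounded in a fixed disc about $x_c$, uniformly for $U\geq0$. By Cauchy's estimate, keeping $N$ terms changes the numerator by a relative amount $O((\tau_m^2/n)^N)$. The integrand is positive, so the integral has the same relative error.

Let $r_m$ be the radius at which $\tau=\tau_m$, and suppose that $\delta\geq-\tau_m/2$. For $r\geq r_m$ we have $e^{-nx}=O(n^{-1-A})$, while $nW$ has a positive lower bound. The flat integrand is therefore accurate there to relative order $n^{-A}$.

Taking $A\geq N$, we obtain our last result. \emph{The first $N$ terms of \eqref{uniform}, together with the flat integral beyond $r_m$, give each of the four integrals $\int g\,dr/\sqrt\mR$ with relative error $O((\log^2n/n)^N)$. The bound is uniform in $\delta\geq-\tau_m/2$ and in the endpoints, which may be turning points.}

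For example, for $r_e<r_m<r_f$,
\begin{equation}\label{Icrit}
\begin{split}
I\simeq{}&\int_{r_m}^{r_f}\frac{dr}{\sqrt{\mR_0}}+\frac1{\sqrt{n\omega Q}}\int_{\tau_e}^{\tau_m}\frac{d\tau}{\sqrt{\delta+\tau-1+e^{-\tau}}}\\
&\times\left[1-\frac1n\left(\frac{Q'}{2Q}\,\tau+\frac{W''}{2W'}\,\frac{d}{d\tau}\frac{\tau^2}{1-e^{-\tau}}\right)\right],
\end{split}
\end{equation}
with relative error $O(\log^4n/n^2)$. Here $Q$, $W$ and their derivatives are evaluated at $x_c$. The near-horizon contribution is now of order $D^{-1/2}$ rather than $D^{-1}$. At leading order the spin enters it only through $\delta$, $\tau_e$ and the prefactor.

As a check, the static black hole has $Q=\lambda^2$ and $W''=2W'$, with $\omega=2n/(n+2)$ at $\delta=0$. The coefficient of $-\log\delta$ in $\lambda I$ is then $\sqrt{2/(n\omega)}\,(1-1/n)=n^{-1/2}[1+O(n^{-2})]$. This agrees with the exact strong deflection coefficient $1/\sqrt{D-3}$ \cite{TKNA}.

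\section{Summary}\label{summary}

We have extended the leading-order calculation of \cite{GLC} to all orders in $1/D$, for arbitrary spin and with the exact far-region potential. The expansion diverges factorially, at a rate set by the complex turning points of the flat-space ray. It is Borel summable, and under the conditions \eqref{cond} it yields the convergent series \eqref{factorial} in every $D\geq4$. For these observables, large $D$ perturbation theory determines the four-dimensional answer exactly. The near-critical photons are described, again to all orders, by \eqref{uniform}.

The results have limits. The convergence rate established for \eqref{factorial} is only a power law, so we do not offer it as a numerical substitute for the elliptic formulas in Kerr. When $j\neq0$ or $a\geq r$, we have proved \eqref{laplace} only for sufficiently large $D$. The near-critical expansion is a statement about large $D$, and its coefficients are one-dimensional integrals. Resumming it down to $D=4$, and extending the analysis to several spins, are natural next problems.

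\appendix

\section{Derivation of Eqs.~(\ref{bound}) and (\ref{gevrey})}\label{appA}

Put $r'=re^s$ and $w=1/r'^2$. The ratios $\mR/r'^4$, $\Delta/r'^2$ and $P/r'^2$ are polynomials in $(w,y')$. By \eqref{domain}, the first two are positive on the compact set
\[
\big(\{r^{-2}\}\times[0,y]\big)\cup\big([0,r^{-2}]\times\{0\}\big).
\]
Each integrand in \eqref{f} is therefore holomorphic in a complex neighbourhood of this set. At $w=0$ we have $f^t=1/(1-y')$, and the other integrands vanish. With our choice of $f_0^t$, it follows that $F_1=O(1/r')$ and $F_l=O(r')$.

Hence there are $\rho,y_0>0$, independent of $k$, and constants $M_k$ such that
\begin{equation}\label{A1}
|F^{[k]}(re^s,y')|\leq M_k\,y'^k
\end{equation}
for $|s|\leq4\rho$ and $0\leq y'\leq y$, and
\begin{equation}\label{A2}
|F^{[k]}(re^s,y')|\leq M_k\big(|y'|^k+|y'|^{\max(k,2)}e^{\re s}\big)
\end{equation}
for $\re s\geq0$, $|\im s|\leq4\rho$ and $|y'|\leq y_0$. These constants can be chosen locally uniformly in the parameters. By \eqref{A1}, the $m$th Taylor coefficient in $s$ is at most $M_ky'^k(4\rho)^{-m}$. Inserting this in \eqref{cm} gives the second estimate in \eqref{gevrey}.

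Now let $\re n>n_1>1/2$, with $|n|$ so large that $ye^{-2\rho|n|}<y_0$. We integrate along $s=u/n$ for $0\leq u\leq2\rho|n|$, and then horizontally to infinity. For real $n$ this is the original path. By Cauchy's theorem the path may be held fixed under small changes of $n$, so the integral is holomorphic in $n$.

By \eqref{A2}, the horizontal piece contributes to $nT^{[k]}$ at most
\begin{equation}
Cy^k|n|e^{-2k\rho|n|}\leq C'y^ke^{-k\rho|n|}\leq\frac{C'y^kN!}{(k\rho|n|)^N}.
\end{equation}
On the first piece, $y'=ye^{-u}$ is real and $|s|\leq2\rho$. The Taylor polynomial of degree $N-1$ in $s$ approximates $F^{[k]}$ there to within $2M_ky'^k(|s|/\rho)^N$. For $|s|\geq2\rho$ the polynomial itself is bounded by the same expression. Replacing $F^{[k]}$ by this polynomial and extending the integral to $u=\infty$ therefore changes $nT^{[k]}$ by at most
\begin{equation}
2M_ky^k\int_0^\infty e^{-ku}\Big(\frac{u}{\rho|n|}\Big)^Ndu=\frac{2M_ky^kN!}{k\,(k\rho|n|)^N}.
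\end{equation}
The integral of the polynomial is $\sum_{m<N}c_m^{[k]}n^{-m}$. This proves \eqref{gevrey}, and \eqref{bound} is the case $k=1$.

\section{Derivation of Eq.~(\ref{xi})}\label{appB}

Let $\mu(\xi)=\xi\sqrt{2\mE(\xi)/\xi^2}$, so that $\mu^2=2\mE$ and $\mu\mu'=1-e^{-\xi}$. In a thin strip about the real axis, $\mu$ is holomorphic, $\mu'\neq0$, and $\mu''/\mu'$ is bounded. So there is a fixed $\rho_1>0$ such that $|\mu'(\xi)/\mu'(\tau)-1|\leq1/2$ whenever $|\im\tau|\leq\rho_1$ and $|\xi-\tau|\leq\rho_1$. The function $\mu(\xi)-\mu(\tau)$ then has exactly one zero in this disc, and its modulus on the boundary is at least $\rho_1|\mu'(\tau)|/2$.

With $V=\epsilon\xi^2\beta(\epsilon\xi)$, Eq.~\eqref{tau} reads
\[
\mu(\xi)\sqrt{1+V/\mE(\xi)}=\mu(\tau).
\]
For $|\re\tau|\leq\tau_m+1$ and complex $|\epsilon|\leq c/\tau_m^2$, the ratio $V/\mE=O(\epsilon\tau_m)$ is small. The left side differs from $\mu(\xi)$ by at most
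\begin{equation}
\Big|\frac{\mu V}{\mE}\Big|=\frac{2|V\mu'(\xi)|}{|1-e^{-\xi}|}\leq C|\epsilon|\tau_m^2\,|\mu'(\tau)| .
\end{equation}
If $c$ is small enough, Rouch\'e's theorem gives a unique root with $|\xi-\tau|<\rho_1$. This root is holomorphic in $(\tau,\epsilon)$, and it is real when they are real. Cauchy's estimate in $\tau$ then bounds $\partial_\tau\xi$. The term of first order in \eqref{xi} follows by differentiating \eqref{tau} at $\epsilon=0$.

\end{document}
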